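\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Corollary}[Theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{Remark}[Theorem]{Remark}
\newtheorem{Example}[Theorem]{Example}

\def\reg{\operatorname{reg}}
\def\sdeg{\operatorname{sdeg}}
\def\Tor{\operatorname{Tor}}
\def\mm{{\mathfrak m}}
\def\nn{{\mathfrak n}}
\def\NN{{\mathbb N}}
\def\eps{\varepsilon}

\begin{document}
\title{Ideals with prescribed regularity of powers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $I$ be an ideal generated by forms of degree $d$ in a standard graded algebra $R$. Hoa, Nguyen and Trung conjectured that $\reg I^n-dn$ can be any weakly decreasing sequence of non-negative integers if $\dim R/I=0$, and any convergent one if $\dim R/I\ge 1$. We prove both statements, using only monomial ideals in polynomial rings. We then prescribe $d$ and $\delta=\dim R/I$ as well. In polynomial rings, all convergent sequences occur if and only if $d\ge 3$ and $\delta\ge 2$. In arbitrary standard graded algebras, they all occur if and only if $\delta\ge 2$. For $\delta=0$ we determine, for each $d$, all functions $\reg I^n$. We also prove the corresponding conjectures on $\reg R/I^n$ and, for $d\ge 2$, on the saturation degree of $I^n$.
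\end{abstract}

\maketitle

\section*{Introduction}

Let $R$ be a standard graded algebra over a field $k$, with maximal graded ideal $\mm$. For a graded module $H$ put $a(H)=\sup\{t \mid H_t\ne 0\}$. A finitely generated graded $R$-module $M$ has Castelnuovo-Mumford regularity
$$\reg M=\max\{a(H^i_\mm(M))+i \mid i\ge 0\}.$$

For a graded ideal $I$, the function $\reg I^n$ is linear for large $n$. This is due to Cutkosky, Herzog and Trung \cite{CHT} and Kodiyalam \cite{Ko} for polynomial rings, and to Trung and Wang \cite{TW} in general. If $I$ is generated by forms of degree $d$ and is not nilpotent, the numbers $e_n=\reg I^n-dn$, $n\ge 1$, thus form a convergent sequence of non-negative integers, the {\em defect sequence} of $I$. We ask which sequences occur.

Eisenbud and Harris \cite[Proposition 1.1]{EH} showed that $\{e_n\}$ is weakly decreasing when $\dim R/I=0$. In positive dimension it can increase, as in the examples of Sturmfels \cite{St} and Conca \cite{Co}. Hoa, Nguyen and Trung \cite{HNT} conjectured that there are no further restrictions: every weakly decreasing sequence should occur with $\dim R/I=0$, and every convergent sequence with $\dim R/I\ge 1$. They proved the analogous statement for $\reg I^{n-1}/I^n$. For $\reg I^n$ they realized the sequences that drop by at least $d$ at each step until they become constant \cite[Theorem 3.2]{HNT}. Their rings are not polynomial rings. Recently Dung and Hien \cite[Corollary 2.7]{DH} realized every weakly increasing convergent sequence with $e_1=0$ by a monomial ideal with $\dim R/I=2$ in a polynomial ring. In a given degree $d\ge 3$ they obtain those with $e_n\le (d-2)n-1$.

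{\it In this paper $k$ is an arbitrary field, and ideals whose defect sequence is considered are proper and not nilpotent.}

We first prove the conjecture, within the class of monomial ideals.
\medskip

\noindent{\bf Theorems \ref{monomial0} and \ref{monomial1}.}
{\it A sequence of non-negative integers is the defect sequence of an equigenerated monomial ideal $I$ of a polynomial ring $R$ with $\dim R/I=0$ (respectively $\dim R/I\ge1$) if and only if it is weakly decreasing (respectively convergent).}
\medskip

Here the degree depends on the sequence, and so does the dimension in the second case. Our main result says exactly when both can be fixed in advance.
\medskip

\noindent{\bf Theorem \ref{main}.}
{\it Let $d\ge1$ and $\delta\ge0$. The following are equivalent.
\begin{enumerate}
\item Every convergent sequence of non-negative integers is the defect sequence of an ideal $I$ generated by forms of degree $d$ in a polynomial ring $R$ with $\dim R/I=\delta$.
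\item $d\ge3$ and $\delta\ge2$.
\end{enumerate}}
\medskip

The bound on $d$ comes from the inequality $\reg I<\reg I^2$, which we prove for all ideals generated by quadrics in a polynomial ring (Proposition \ref{quadrics}). The bound on $\delta$ comes from an inequality of Conca and Herzog \cite{CH}. We extend that inequality to all standard graded algebras (Theorem \ref{product}), so the bound on $\delta$ persists there. The bound on $d$ does not.
\medskip

\noindent{\bf Theorem \ref{algebra}.}
{\it Let $d\ge1$, $\delta\ge2$, and let $\{e_n\}$ be a convergent sequence of non-negative integers. There is an ideal $I$ generated by forms of degree $d$ in a standard graded algebra $R$ such that $\dim R/I=\delta$ and
$\reg I^n=\reg R/I^n+1=dn+e_n$ for all $n\ge1$.}
\medskip

This removes the hypothesis $e_n-e_{n+1}\le d$ from \cite[Theorem 2.6]{HNT} for $\delta\ge2$ and proves the conjecture on $\reg R/I^n$ in \cite[Remark 2.10]{HNT}. For $d\ge2$ the same ideals prove a conjecture of \cite{HNT2} on saturation degrees (Theorem \ref{sdeg}).

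In dimension zero, fixing $d$ brings in one more restriction, and we obtain a complete answer.
\medskip

\noindent{\bf Theorem \ref{zero}.}
{\it A numerical function $f$ is the function $\reg I^n$ of an ideal $I$ generated by forms of degree $d$ in a standard graded algebra $R$ with $\dim R/I=0$ if and only if $f(n)-dn$ is non-negative and weakly decreasing, and $f$ is first weakly decreasing and then weakly increasing.}
\medskip

Like the examples in \cite{St,Co,DH}, the ideals for Theorem \ref{main} are built from forms that are linear in two variables $x_1,x_2$, together with monomials in the remaining variables. Their powers are filtered by modules over $k[x_1,x_2]$. The labeled cycles of \cite{Co,DH} supply the limit of the sequence. The new problem is to create a defect of any size at one power and to remove it at the next. We do this by doubling the variables of a suitable bigraded algebra.

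Sections 1 and 2 treat $\reg I^n$ in dimensions zero and one. Section 3 treats ideals of positive dimension in polynomial rings, and Section 4 treats $\reg R/I^n$ and $\sdeg I^n$.

\section{The function $\reg I^n$ in dimension zero}

The following facts will be used throughout; see \cite[Section 20.5]{Ei}. We put $\reg 0=-\infty$.

\begin{Lemma}\label{basic}
Let $M$ be a finitely generated graded $R$-module.
\begin{enumerate}
\item If $0\to N\to M\to E\to0$ is exact, then
\begin{gather*}
\reg M\le\max\{\reg N,\reg E\},\qquad \reg N\le\max\{\reg M,\reg E+1\},\\
\reg E\le\max\{\reg M,\reg N-1\}.
\end{gather*}
\item $M$ is generated in degrees $\le\reg M$. If $M_{\ge t}\ne0$, then $\reg M_{\ge t}=\max\{\reg M,t\}$.
\item If $x$ is a linear form such that $0:_Mx$ has finite length, then $\reg M=\max\{a(H^0_\mm(M)),\reg M/xM\}$.
\end{enumerate}
\end{Lemma}

A form $x$ as in (3) is called filter-regular on $M$. If $k$ is infinite, a general linear form has this property. Regularity does not change if we extend $k$, adjoin indeterminates, or restrict scalars along a finite map of standard graded algebras.

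We begin with the additional restriction. The formula in its proof is close to \cite[Proposition 1.1]{EH}.

\begin{Proposition}\label{valley}
If $\dim R/I=0$ and $1\le p<q<r$, then
$$\reg I^q\le\max\{\reg I^p,\reg I^r\}.$$
\end{Proposition}

\begin{proof}
Put $H=H^0_\mm(R)$ and $R'=R/H$. Then $H^0_\mm(I^n)=H\cap I^n$ and $H^i_\mm(I^n)\cong H^i_\mm(I^nR')$ for $i\ge1$. Since $R'/I^nR'$ has finite length, $H^i_\mm(I^nR')\cong H^i_\mm(R')$ for $i\ge2$, and there is an exact sequence
$$0\to R'/I^nR'\to H^1_\mm(I^nR')\to H^1_\mm(R')\to0.$$
Hence $\reg I^n=\max\{a(H\cap I^n),\ \reg R',\ a(R'/I^nR')+1\}$. Each of these three terms is a monotone function of $n$.
\end{proof}

\begin{Theorem}\label{zero}
Let $d\ge1$. An integer-valued function $f(n)$, $n\ge1$, is the function $\reg I^n$ of an ideal $I$ generated by forms of degree $d$ in a standard graded algebra $R$ with $\dim R/I=0$ if and only if
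\begin{enumerate}
\item $f(n)-dn$ is non-negative and weakly decreasing, and
\item for some $n_0\ge1$, $f$ is weakly decreasing for $n\le n_0$ and weakly increasing for $n\ge n_0$.
\end{enumerate}
\end{Theorem}

For the proof we need ideals whose regularity grows, then pauses, and then grows again.

\begin{Proposition}\label{pause}
Let $c,l\ge1$ and $\Lambda=k[w_1,\dots,w_c]/(w_1^{l+1},\dots,w_c^{l+1})$. Let $W\subseteq\Lambda$ be spanned by the squarefree monomials, including $1$, and let $V$ be spanned by $W$ and all powers of the $w_i$. Let $R=\bigoplus_{t\ge0}V^tu^t\subseteq\Lambda[u]$, graded by $t$, and let $J$ be generated by $Wu$. Then $\dim R/J=0$ and, for all $n\ge1$,
$$\reg J^n=\max\{n,\min\{n+c,l\}\}.$$
\end{Proposition}

\begin{proof}
We have $(J^n)_{n+p}=W^nV^pu^{n+p}$ for $p\ge0$. Since $1\in W\subseteq V$ and $V^c=W^l=\Lambda$, we get $W^nV^p=\Lambda$ if $p\ge c$ or $n+p\ge l$. Otherwise $w_1^l\cdots w_c^l\notin W^nV^p$. Indeed, if a product of $n+p<l$ spanning monomials has fewer than $c$ factors that are not squarefree, then some variable occurs only in squarefree factors.

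It follows that $R/J$ and $R/uR$ have finite length. As $u$ is a non-zerodivisor, the only non-zero local cohomology module of $J^n$ is $H^1_\mm(J^n)=\Lambda[u,u^{-1}]/J^n$. Thus $\reg J^n$ is the least $t\ge n$ such that $t-n\ge c$ or $t\ge l$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{zero}]
Condition (1) is necessary by \cite[Proposition 1.1]{EH}. Condition (2) follows from Proposition \ref{valley} if we take $n_0$ with $f(n_0)$ minimal.

For the converse, consider a fiber product $R_1\times_kR_2$ and its ideal $I=I_1\oplus I_2$. Then $I^n=I_1^n\oplus I_2^n$. So the class of functions that occur is closed under finite maxima. Put $e_n=f(n)-dn$ and $e=\lim e_n$. The ideal $(y^d)$ of $k[x,y]/(x^{e+1})$ gives the function $dn+e\le f(n)$. It remains to realize, for each of the finitely many $p$ with $e_p>e$, a function $f_p\le f$ with $f_p(p)=f(p)$.

If $p<n_0$, we use a ring of the kind considered in \cite{HNT}. Let $R=k[x,y]/(x^{e_p+1},xy^{dp+1})$ and $I=(y^d)$. Then $H^0_\mm(R)=(x)$, with top element $x^{e_p}y^{dp}$, and $R/(x)=k[y]$. Hence $\reg I^n=f(p)$ for $n\le p$ and $\reg I^n=dn$ for $n>p$. This is at most $f(n)$ by (1) and (2).

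If $p\ge n_0$, take $I=J^d$, with $J$ as in Proposition \ref{pause} for $c=e_p$ and $l=f(p)$. Then
$$\reg I^n=\max\{dn,\min\{dn+e_p,f(p)\}\}.$$
This equals $f(p)$ for $n=p$. It is at most $f(n)$ because $e_p\le e_n$ for $n\le p$ and $f(p)\le f(n)$ for $n\ge p$.
\end{proof}

\begin{Example}
The weakly decreasing sequence $d+1,d+1,0,0,\dots$ gives $f(1)<f(2)>f(3)$. So it does not occur in degree $d$ and dimension zero.
\end{Example}

In sufficiently large degree, every weakly decreasing sequence occurs already in a polynomial ring.

\begin{Theorem}\label{monomial0}
Let $\{e_n\}$ be a weakly decreasing sequence of non-negative integers and $d\ge2e_1+1$. Then $\{e_n\}$ is the defect sequence of an $\mm$-primary ideal generated by monomials of degree $d$ in a polynomial ring.
\end{Theorem}

\begin{proof}
Put $c=e_1$. If $c=0$, take $\mm^d$. Let $c\ge1$, so that $d\ge c+2$. Choose $m$ such that $e_n=e$ for $n\ge m$, and put $s=dm-1$. Define $b_i=e_n$ for $d(n-1)\le i<dn$. In $R=k[y_0,\dots,y_s,z]$ let $P=(y_0,\dots,y_s)$ and
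$$Q=(z^{c+1},\,y_0z^{e+1})+(y_i^2,\ y_iz^{b_i+1}\mid 1\le i\le s),\qquad I=P^d+Q_{\ge d}.$$
Then $I$ is $\mm$-primary and generated in degree $d$.

We claim that $I^n=P^{dn}+Q_{\ge dn}$. It suffices to show that a monomial $w=y^\beta z^j\in Q$ of degree $dn$ lies in $I^n$. Suppose $j\le c$. The generators of $Q$ have degree at most $2$ in the $y_i$, so $w$ has a divisor of degree $d$ that lies in $Q$ and is divisible by $z^j$. The cofactor lies in $P^{d(n-1)}$. Suppose $j>c$, and put $l=\lceil j/d\rceil\le n$. Since $d\ge2c+1$, we have $l(c+1)\le j\le ld$. Hence $j$ is a sum of $l$ integers in $[c+1,d]$. Therefore $w$ is a product of $l$ monomials of degree $d$ divisible by $z^{c+1}$ and of a monomial in $P^{d(n-l)}$. This proves the claim.

It remains to show that $a(R/(P^{dn}+Q))=dn+e_n-1$. This degree is attained by $y_1\cdots y_{dn-1}z^{e_n}$ if $n\le m$, and by $y_0^{dn-1}z^e$ if $n\ge m$. Conversely, let $y^\beta z^j\notin P^{dn}+Q$ and $t=|\beta|\le dn-1$. If $\beta_0>0$, then $j\le e\le e_n$. Otherwise $y^\beta$ is a product of $t$ distinct variables among $y_1,\dots,y_s$, whence $j\le b_t$. Choose $p\le n$ with $d(p-1)\le t<dp$. Since $e_p-e_n\le d(n-p)$, we get
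$$t+j\le dp-1+e_p\le dn-1+e_n.\qedhere$$
\end{proof}

\begin{Remark}
Eisenbud and Ulrich \cite{EU} asked whether $e_n-e_{n+1}$ is weakly decreasing when $\dim R/I=0$. A negative answer was given in \cite{HNT}. By Theorem \ref{monomial0}, even in polynomial rings these differences can be any non-negative integers that are eventually zero.
\end{Remark}

\section{The function $\reg I^n$ in dimension one}

For polynomial rings the next result is \cite[Theorem 2.5]{CH}.

\begin{Theorem}\label{product}
Let $R$ be a standard graded algebra, $I\ne0$ a graded ideal with $\dim R/I\le1$, and $N\ne0$ a finitely generated graded $R$-module. Then
$$\reg IN\le\reg I+\reg N.$$
\end{Theorem}

\begin{proof}
We may assume that $k$ is infinite. Put $r=\reg I$ and $s=\reg N$. By Lemma \ref{basic}(2), $(IN)_{\ge r+s}=I_{\ge r}N_{\ge s}$, and we may replace $I$ and $N$ by these truncations. So assume that $I$ and $N$ are generated in degrees $r$ and $s$. Write $R$ as a quotient of a polynomial ring $T$ with maximal graded ideal $\nn$.

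Let $x$ be a linear form that is filter-regular on $I$, $N$ and $R/I$. For a module $M$ put $\overline M=M/xM$ and $M'=\overline M/H^0_\mm(\overline M)$. Then $\reg\overline I\le r$ and $\reg\overline N\le s$. Since $H^0_\mm(IN)\subseteq H^0_\mm(N)$, it suffices by Lemma \ref{basic}(3) to prove $\reg\overline{IN}\le r+s$.

The natural map $\overline I\to R'$ has kernel and cokernel of finite length, because $x$ is filter-regular on $R/I$ and $\dim R/I\le1$. So its kernel is $H=H^0_\mm(\overline I)$, which is concentrated in degree $r$. Its cokernel embeds in $H^1_\mm(\overline I)$ and thus vanishes in degrees $\ge r$. A complement of $H$ in $\overline I_r$ generates a submodule that meets $H$ trivially. Hence $\overline I\cong H\oplus R'_{\ge r}$, and the natural surjection $\nn^r\to R'_{\ge r}$ lifts to a map $\nn^r\to\overline I$ with cokernel $H$. Combining it with the surjection $\overline I\otimes_T\overline N\to\overline{IN}$, we obtain maps
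$$\nn^r\otimes_T\overline N\overset{\psi}{\longrightarrow}\overline{IN}\overset{\varphi}{\longrightarrow}N',$$
where $\varphi$ is induced by $IN\subseteq N$. As $H\otimes_T\overline N$ is concentrated in degree $r+s$, the map $\psi$ is surjective in degrees $>r+s$.

Since $N'$ is an $R'$-module, $\varphi\psi$ is the multiplication map. The kernel of $\nn^r\otimes_T\overline N\to\overline N$ is $\Tor_1^T(T/\nn^r,\overline N)$. It vanishes in degrees $>r+s$, because the relations of $\overline N$ over $T$ are generated in degree $s+1$. Also, $\overline N\to N'$ is bijective in degrees $>s$. So $\varphi\psi$, and therefore $\varphi$, is injective in degrees $>r+s$. The image of $\varphi$ is $N'_{\ge r+s}$. Thus both the kernel and the image of $\varphi$ have regularity at most $r+s$.
\end{proof}

\begin{Corollary}\label{subadditive}
If $I$ is equigenerated and $\dim R/I\le1$, then $e_{p+q}\le e_p+e_q$ for all $p,q\ge1$. In particular, the sequence $0,1,1,\dots$ does not occur.
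\end{Corollary}

\section{The function $\reg I^n$ in polynomial rings}

We first show that quadrics are special. For $\mm$-primary ideals the following inequality is contained in \cite[Corollary 2.2]{Be}. For edge ideals compare the work of Minh and Vu \cite{MV}.

\begin{Proposition}\label{quadrics}
Let $I\ne0$ be an ideal generated by quadrics in a polynomial ring $R$. Then $\reg I<\reg I^2$.
\end{Proposition}

\begin{proof}
We may assume that $k$ is infinite. Allowing $I=0$, we prove by induction on the number of variables that if $r\ge4$ and $\reg R/I^2\le r-1$, then $\reg R/I\le r-2$. This is clear for $R=k$.

Let $x$ be a general linear form and $H=H^0_\mm(R/I)$. By Lemma \ref{basic}(3) and induction, $\reg R/(I,x)\le r-2$, and it remains to show that $a(H)\le r-2$. Since $x$ is a non-zerodivisor on $(R/I)/H$, the module $H/xH$ embeds in $H^0_\mm(R/(I,x))$. Hence $H_t=xH_{t-1}$ for $t\ge r-1$, and it suffices to prove $\mm H_{r-2}=0$.

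Let $f\in R_{r-2}$ represent an element of $H$, and let $g\in I_2$. The class of $fg$ lies in $H^0_\mm(R/I^2)_r=0$, so $fg\in I^2$. Each partial derivative $\partial_i$ maps $I^2$ into $I$. Hence
$$f\,\partial_ig=\partial_i(fg)-g\,\partial_if\in I.$$
If the forms $\partial_ig$ span $R_1$, we are done.

Otherwise choose coordinates $x_1,x_2,\dots$ such that no $\partial_ig$ involves $x_1$. Then each $g\in I_2$ has the form $\lambda_gx_1^2+g'(x_2,\dots)$ with $2\lambda_g=0$. If all $\lambda_g$ vanish, then $x_1$ is a non-zerodivisor on $R/I$ and $H=0$. If not, consider the $k[x_2,\dots]$-linear operator $D$ with $D(x_1^j)=\binom j2x_1^{j-2}$. Since $\partial_1g=0$, we have $D(hg)=D(h)g+\lambda_gh$ for all $h\in R$ and $g\in I_2$. Therefore $D(I^2)\subseteq I$ and $\lambda_gf=D(fg)-D(f)g\in I$. Thus $f\in I$.
\end{proof}

\begin{Theorem}\label{main}
Let $d\ge1$ and $\delta\ge0$. The following are equivalent.
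\begin{enumerate}
\item Every convergent sequence of non-negative integers is the defect sequence of an ideal $I$ generated by forms of degree $d$ in a polynomial ring $R$ with $\dim R/I=\delta$.
\item $d\ge3$ and $\delta\ge2$.
\end{enumerate}
\end{Theorem}

We fix some notation for the construction. Let $A=k[x_1,x_2]$ and $X=A_1$. Let $B=A[y_1,\dots,y_s]$, bigraded by the $x$-degree and the $y$-degree, and let $Y$ be the span of the $y_i$. Products of subspaces are taken in $B$. For a bigraded $B$-module $M$, we regard $M_{[j]}=\bigoplus_iM_{(i,j)}$ as an $A$-module graded by $i$. If an $A$-module $N\ne0$ is generated in a single degree $a$, put $\eps(N)=\reg N-a$, and put $\eps(0)=0$. By Lemma \ref{basic}(2), truncation does not increase $\eps$.

Fix $b\ge2$. For a subspace $V\subseteq XY^b$, let $V(a,h)$ be the $A$-submodule of $B_{[ab+h]}$ generated by $V^aY^h$. It is generated in degree $a$. We say that $V$ {\em realizes} the sequence $\{e_n\}$ if for all $n\ge1$,
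$$\eps(V(n,0))=e_n\quad\text{and}\quad \eps(V(a,h))\le e_n\ \text{ for all } 1\le a\le n,\ h\ge1.$$

\begin{Proposition}\label{layers}
Suppose that $V\subseteq XY^b$ realizes $\{e_n\}$. Let $d=b+1$, $P=(Y)$ and $I=(V)+P^d\subseteq B$. Then $\dim B/I=2$ and $\reg I^n=dn+e_n$ for all $n\ge1$.
\end{Proposition}

\begin{proof}
The radical of $I$ is $P$. Put $J_a=\sum_{i=0}^aV^iP^{d(n-i)}$, so that $J_0=P^{dn}$ and $J_n=I^n$. Let $1\le a\le n$. Since $PV\subseteq P^d$, we have $PJ_a\subseteq J_{a-1}$. The module $J_a/J_{a-1}$ is generated by $V^aY^{d(n-a)}$, which has $y$-degree $dn-a$, while $J_{a-1}\subseteq P^{dn-a+1}$. Therefore
$$J_a/J_{a-1}\cong V(a,d(n-a))(-dn+a).$$
These modules and $J_0$ all have regularity at most $dn+e_n$. Hence so do $J_{n-1}$ and $I^n$. This suffices if $e_n=0$. If $e_n>0$, then $\reg I^n/J_{n-1}=dn+e_n>\reg J_{n-1}-1$, and Lemma \ref{basic}(1) gives $\reg I^n\ge dn+e_n$.
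\end{proof}

\begin{Lemma}\label{join}
For fixed $b$, if $\{e'_n\}$ and $\{e''_n\}$ can be realized, then so can $\{\max\{e'_n,e''_n\}\}$.
\end{Lemma}

\begin{proof}
Let $V'\subseteq XY^b$ and $V''\subseteq XZ^b$ realize the two sequences, where $Y$ and $Z$ are spanned by disjoint sets of variables. Put
$$V=V'+V''+\sum_{0<i<b}XY^iZ^{b-i}\subseteq X(Y+Z)^b.$$
For $h\ge0$, the module $V(a,h)$ is the direct sum of its components $N_{p,q}$ of degree $p$ in $Y$ and degree $q$ in $Z$, where $p+q=ab+h$. For $q=0$ we get $V'(a,h)$, and for $p=0$ we get $V''(a,h)$. If $p,q\ge a$, every monomial in $Y^pZ^q$ is divisible by a product of $a$ monomials of degree $b$ that involve both sets of variables. Then $N_{p,q}=AX^aY^pZ^q$ and $\eps(N_{p,q})=0$.

Let $0<q<a$. A product contributing to $N_{p,q}$ has at least $a-q$ factors in $V'$. On the other hand, we may take the remaining $q$ factors freely in $XY^{b-1}Z$. Hence
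$$N_{p,q}=AX^q(V')^{a-q}Y^{h'}Z^q,\qquad h'=h+(b-1)q\ge1.$$
This is a direct sum of copies of $V'(a-q,h')_{\ge a}$, so $\eps(N_{p,q})\le e'_n$ for all $n\ge a$. The case $0<p<a$ is symmetric, and the assertion follows.
\end{proof}

To realize the initial part of a sequence we use the following algebras. Bigraded algebras whose components have prescribed regularities appear in \cite[Section 1]{HNT}. What we need in addition is a uniform bound on the degrees of the relations.

\begin{Lemma}\label{core}
Let $\{c_j\}_{j\ge2}$ be a convergent sequence of non-negative integers. For some $s$ there is a bigraded ideal $U\subseteq B$, generated in $x$-degrees $\le1$ and $y$-degrees $\le2$, such that
$$\max\{\reg U_{[j]},1\}=c_j+1\quad\text{for all } j\ge2.$$
Moreover, $U$ contains the square of some $y_i$, and if $c_j>0$, then $(B/U)_{[j]}$ has a non-zero element of degree $c_j$ annihilated by $X$.
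\end{Lemma}

\begin{proof}
As $B_{[j]}$ is free and generated in degree $0$, the displayed condition is equivalent to $\max\{\reg (B/U)_{[j]},0\}=c_j$.

Given $m\ge1$ and $c\ge0$, take as $y$-variables $v_1,\dots,v_m$, $g_0,\dots,g_c$, $t_1,\dots,t_m$, and write $t_0=g_c$. Let $U$ be generated by $(g_0,\dots,g_c,t_1,\dots,t_m)^2$ and the elements
$$x_1g_0,\qquad x_2g_i-x_1g_{i+1}\ (0\le i<c),\qquad v_i(t_{i-1}-t_i)\ (1\le i\le m),\qquad x_2t_m.$$
As an $A$-module, $B/U=A[v_1,\dots,v_m]\oplus\bigoplus_{\beta\in\NN^m}M_\beta$, where $M_\beta$ is generated by the elements $v^\beta g_i$ and $v^\beta t_i$ and has $y$-degree $|\beta|+1$. In $M_\beta$, the relation $v_i(t_{i-1}-t_i)$ identifies two generators if $\beta_i>0$ and has no effect otherwise.

The assignment $g_i\mapsto x_1^{c-i}x_2^i$ identifies the relations $x_2g_i-x_1g_{i+1}$ with the generating syzygies of $(x_1,x_2)^c$. If some $\beta_i$ is zero, then $t_0$ and $t_m$ are not identified. In this case $M_\beta$ is the direct sum of $(A/(x_1^{c+1}))_{\ge c}(c)$, of $A/(x_2)$ and of a free module, and $\reg M_\beta=0$. If all $\beta_i$ are positive, then
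$$M_\beta\cong\big(A/(x_1^{c+1},x_2^{c+1})\big)_{\ge c}(c),$$
which has finite length and top degree $c$. So this ideal solves the problem for the sequence that is $0$ for $j\le m$ and $c$ for $j>m$. If we add $v_1^2,\dots,v_m^2$ to $U$, only the summands with squarefree $v^\beta$ survive. We then obtain the sequence that is $c$ for $j=m+1$ and $0$ elsewhere.

The given sequence is the maximum of finitely many sequences of these two kinds. Take the corresponding ideals in disjoint sets of $y$-variables. Let $U$ be generated by these ideals and by all products of two $y$-variables from different sets. For $j\ge1$, the module $(B/U)_{[j]}$ is the direct sum of the modules computed above, so $U$ has all the required properties.
\end{proof}

\begin{Proposition}\label{finite}
For every $b\ge2$, every sequence $\{e_n\}$ of non-negative integers that is eventually zero can be realized.
\end{Proposition}

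\begin{proof}
Apply Lemma \ref{core} with $c_{bn}=n-1+e_n$ whenever $e_n>0$, and $c_j=0$ for all other $j$. We obtain $U\subseteq A[y_1,\dots,y_s]$ such that $(U_{[bn]})_{\ge n}$ is generated in degree $n$ and has regularity $n+e_n$ for all $n\ge1$.

Let $Z$ be spanned by new variables $z_1,\dots,z_s$, and let $\pi\colon A[y,z]\to A[y]$ be the $A[y]$-algebra map with $\pi(z_i)=y_i$. Put $G=\{0,2,3,\dots,b\}$ and
$$W=\{w\in XY^{b-1}Z\mid \pi(w)\in U\},\qquad V=W+\sum_{l\in G}XY^{b-l}Z^l.$$
We show that $V\subseteq X(Y+Z)^b$ realizes $\{e_n\}$.

Let $aG$ be the set of sums of $a$ elements of $G$. For $a\ge1$ it is $\{0,2,4,\dots,2a\}$ if $b=2$, and $\{0,2,3,\dots,ab\}$ if $b\ge3$. For $l\in aG$, the space $V^a$ contains $X^aY^{ab-l}Z^l$.

Let $h\ge1$. Every monomial of degree $ab+h$ in $y,z$ has a divisor of degree $ab$ whose $z$-degree lies in $aG$. This is clear if it involves only $y$ or only $z$. Otherwise the $z$-degrees of these divisors include two consecutive integers, and one of them lies in $aG$. Hence $V(a,h)=AX^a(Y+Z)^{ab+h}$ and $\eps(V(a,h))=0$.

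Now let $N_l$ be the component of $V(n,0)$ of $z$-degree $l$, where $0\le l\le bn$, and put $j=bn-l$. If $l\in nG$, then $N_l=AX^nY^jZ^l$ and $\eps(N_l)=0$. Suppose $l\notin nG$; this holds at least for $l=1$. Then every product contributing to $N_l$ has a factor in $W$. Moreover $l-1\in(n-1)G$. Therefore
$$N_l=A\,W X^{n-1}Y^{j-b+1}Z^{l-1}.$$
The kernel $K$ of $\pi\colon Y^jZ^l\to Y^{bn}$ is spanned by multiples of the binomials $y_pz_q-y_qz_p$. Since $XY^{b-2}(y_pz_q-y_qz_p)\subseteq W$, we have $AX^nK\subseteq N_l$. Also $\pi(W)=U_{(1,b)}$, and $U_{(1,b)}X^{n-1}Y^{bn-b}=U_{(n,bn)}$ by the bounds on the generators of $U$. Thus $\pi$ induces an exact sequence
$$0\to (x_1,x_2)^n\otimes_kK\to N_l\to (U_{[bn]})_{\ge n}\to0.$$
The first module has regularity at most $n$, so $\reg N_l=n+e_n$ by Lemma \ref{basic}(1). Hence $\eps(V(n,0))=e_n$.
\end{proof}

The limit of the sequence is produced by an even cycle. The idea is due to Conca \cite[Hint 5.2]{Co}, and for $b=2$ the computation is essentially that of Dung and Hien \cite[Lemma 2.1 and Theorem 2.2]{DH}. We prove it in the form needed here.

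\begin{Lemma}\label{cycle}
Let $b\ge2$, $e\ge0$ and $m\ge\max\{2,e+1\}$. The sequence with $e_n=0$ for $n<m$ and $e_n=e$ for $n\ge m$ can be realized.
\end{Lemma}

\begin{proof}
Take as $y$-variables $u,w_1,\dots,w_{2m}$, with indices modulo $2m$. Let $V$ be spanned by the monomials $x_2w_iw_{i+1}u^{b-2}$ for $i=1,3,\dots,2e+1$ and $x_1w_iw_{i+1}u^{b-2}$ for all other $i$. Then $V(a,h)$ is a direct sum of ideals of $A$, indexed by the monomials $w^\beta u^\gamma$ of degree $ab+h$. The ideal is zero if $\gamma<a(b-2)$. Otherwise it is generated by the monomials $x_1^{a-\rho(t)}x_2^{\rho(t)}$, $t\in T$, where $\rho(t)=t_1+t_3+\dots+t_{2e+1}$ and
$$T=\{t\in\NN^{2m}\mid |t|=a,\ t_{i-1}+t_i\le\beta_i\text{ for all } i\}.$$
Its syzygies are generated by those between consecutive generators. So $\eps+1$ is the largest difference between consecutive elements of $\rho(T)$, and $\eps=0$ if $\rho(T)$ has at most one element.

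Call $i$ {\em tight} for $t$ if $t_{i-1}+t_i=\beta_i$. An {\em exchange} raises one coordinate by $1$ and lowers another by $1$; it changes $\rho$ by at most $1$. A {\em flip} adds $\pm(1,-1,\dots,1,-1)$; it changes $\rho$ by $e+1$, and is possible within $T$ only if $a\ge m$. We claim that any $t\ne t'$ in $T$ can be brought closer in the $\ell^1$-distance by applying one of these moves to $t$ or $t'$ within $T$.

Put $D=t'-t$ and suppose $D_i>0$. If $i$ is tight for $t$, then $D_{i-1}<0$. If $i+1$ is tight for $t$, then $D_{i+1}<0$. If at most one of $i,i+1$ is tight, we can raise $t_i$ and lower some $t_j$ with $D_j<0$, choosing $j=i-1$ or $j=i+1$ in the respective tight cases. The same argument applies to $t'$. If it yields no exchange, every non-zero entry of $D$ has two neighbours of the opposite sign. Then the signs of $D$ alternate around the cycle, and a flip applies. This proves the claim.

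Consequently, for all $h\ge0$ we have $\eps(V(a,h))\le e$, and $\eps(V(a,h))=0$ if $a<m$. Finally let $a\ge m$ and $h=0$. Take $t=(a-m+1,0,1,0,\dots,1,0)$, $\beta_i=t_{i-1}+t_i$ and $\gamma=a(b-2)$. As $|\beta|=2a$, all indices are tight for all elements of $T$. So any two elements of $T$ differ by a multiple of $(1,-1,\dots,1,-1)$, and $T$ has at least two elements. Hence $\eps(V(a,0))=e$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Assume (1). Then $\delta\ge2$ by Corollary \ref{subadditive}. For $d=1$ only the zero sequence occurs. For $d=2$, Proposition \ref{quadrics} excludes $2,0,0,\dots$. This proves (2).

Assume (2), and let $\{e_n\}$ converge to $e$. Choose $m\ge\max\{2,e+1\}$ with $e_n=e$ for $n\ge m$. Then $\{e_n\}$ is the maximum of the sequence $e_1,\dots,e_{m-1},0,0,\dots$ and the sequence of Lemma \ref{cycle}. By Proposition \ref{finite} and Lemma \ref{join}, it can be realized with $b=d-1$. Proposition \ref{layers} gives the required ideal for $\delta=2$. For $\delta>2$ we adjoin $\delta-2$ indeterminates.
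\end{proof}

The ideals just constructed are not monomial. If the degree and the dimension may depend on the sequence, monomials suffice. As in the solution of the corresponding problem for depth \cite{HNTT}, we use products of ideals in disjoint sets of variables to reduce to sequences of zeros and ones.

\begin{Theorem}\label{monomial1}
Every convergent sequence of non-negative integers is the defect sequence of an equigenerated monomial ideal $I$ of a polynomial ring $R$ with $\dim R/I\ge1$.
\end{Theorem}

\begin{proof}
If $I$ and $J$ involve disjoint sets of variables, then $(IJ)^n\cong I^n\otimes_kJ^n$, so the defect sequences add. The zero sequence is given by $(x)\subset k[x,y]$. It therefore suffices to obtain, for each $m\ge1$, the characteristic functions of $\{n\mid n\ge m\}$ and of $\{m\}$.

Put $p=3m-1$, $q=p+1$, $d=3q$ and $R=k[x_1,\dots,x_p,y_1,\dots,y_p,z]$. In the two cases let, respectively,
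$$U=(x_i^2y_i^q\mid 1\le i\le p)\qquad\text{or}\qquad U=(x_i^2y_i^q,\ y_i^{q+1}\mid 1\le i\le p).$$
A monomial has {\em type} $(a,c)$ if it has degree $a$ in the $x_i$ and degree $c$ in $z$. It is {\em admissible} if $a\le pc$. Let $L_n$ be generated by the admissible monomials of degree $dn$ whose type is not $(p,1)$. Let $K_n$ be generated by the monomials in $U$ of degree $dn$ and type $(p,1)$. Put $I=L_1+K_1$. We claim that $I^n=L_n+K_n$.

An admissible monomial of degree $dn$ and type $(a,c)$ has $j=\lceil a/p\rceil\le\min\{c,3n\}$. So it is a product of $j$ monomials of degree $q$ divisible by $z$ and $3n-j$ monomials of degree $q$ in $y,z$. Grouping these in threes, we write it as a product of $n$ admissible monomials of degree $d$. Suppose that one factor has type $(p,1)$ and another has type $(a,c)\ne(0,0)$. We can refactor their product into two admissible monomials of degree $d$ of types
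$$\begin{array}{ll}
(0,0)\text{ and }(a+p,c+1)&\text{if } c\in\{1,2\},\\
(p+a',2)\text{ and }(a-a',c-1),\text{ where } a'=\min\{a,p\},&\text{if } c\ge3.
\end{array}$$
In the second line we use $a\le d-c\le3p$. Neither new type is $(p,1)$. Repeating this step shows $L_n\subseteq I^n$. A product of admissible monomials has type $(p,1)$ only if one factor has this type and all others have type $(0,0)$. Finally, $K_n=K_1(y_1,\dots,y_p)^{d(n-1)}$, because the generators of $U$ have $y$-degree at most $2q$. This proves the claim.

The ideal $L_n$ is strongly stable for the order $z>y_1>\dots>y_p>x_1>\dots>x_p$. Indeed, replacing a variable by a larger one preserves admissibility, and the other types from which $(p,1)$ can arise, namely $(p+1,1)$, $(p+1,0)$ and $(p,0)$, are not admissible. Hence $\reg L_n=dn$ by \cite{EK}, and $\reg I^n=\max\{dn,\reg I^n/L_n\}$ by Lemma \ref{basic}(1).

The module $I^n/L_n$ is annihilated by $z$ and the $y_i$, and $L_n$ contains no monomial $x^\alpha y^\beta z$ with $|\beta|=dn-q$. Therefore
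$$I^n/L_n\cong\bigoplus_{|\beta|=(3n-1)q}(C_\beta)_{\ge p}(-dn+p),\qquad C_\beta=(U:y^\beta)\cap k[x_1,\dots,x_p].$$
The ideal $C_\beta$ equals $(x_i^2\mid \beta_i\ge q)$, except that in the second case it is the unit ideal when some $\beta_i>q$. An ideal generated by $t\ge1$ squares of variables has regularity $t+1$. So $(C_\beta)_{\ge p}$ has regularity $p+1$ if $C_\beta=(x_1^2,\dots,x_p^2)$, and at most $p$ otherwise. Since $p=3m-1$, the former happens for some $\beta$ exactly when $n\ge m$ in the first case, and exactly when $n=m$ in the second.
\end{proof}

\section{The functions $\reg R/I^n$ and $\sdeg I^n$}

Outside polynomial rings, Lemma \ref{core} and Nagata's idealization allow us to use ideals generated by linear forms.

\begin{Theorem}\label{algebra}
Let $d\ge1$, $\delta\ge2$, and let $\{e_n\}$ be a convergent sequence of non-negative integers. There is an ideal $I$ generated by forms of degree $d$ in a standard graded algebra $R$ such that $\dim R/I=\delta$ and
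$$\reg I^n=\reg R/I^n+1=dn+e_n\quad\text{for all } n\ge1.$$
\end{Theorem}

\begin{proof}
Adjoining indeterminates reduces the problem to $\delta=2$. If $J$ solves it in degree $1$ for the sequence $\{e_{\lceil n/d\rceil}\}$, then $J^d$ solves it in degree $d$ for $\{e_n\}$. So let $d=1$.

Take $U\subseteq B$ as in Lemma \ref{core} with $c_{n+1}=e_n$. Put $P=(Y)$ and $N=(U_{(1,2)})+P^3$. For $n\ge1$ there is an exact sequence
\begin{equation}\label{sequence}
0\to P^{n+2}\to P^{n-1}N\to (U_{[n+1]})_{\ge1}(-n-1)\to0.
\end{equation}
It shows that $\reg P^{n-1}N=n+2+e_n$.

Let $M=N$ if $e_1=0$, and $M=(P^2)_{\ge3}$ if $e_1>0$. In both cases $M$ is generated in degree $3$, $\reg M=3$, and $PM\subseteq N\subseteq M$. Let $R=B\oplus M(2)$, where the product of any two elements of $M(2)$ is zero. This is a standard graded algebra with $\reg R=1$. The ideal $I=P\oplus N(2)$ is generated by linear forms, and $R/I=A\oplus(M/N)(2)$ has dimension $2$. Since
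$$I^n=P^n\oplus (P^{n-1}N)(2),$$
we have $\reg I^n=n+e_n$.

If $n+e_n\ge2$, then $\reg I^n>\reg R$, and Lemma \ref{basic}(1) gives $\reg R/I^n=\reg I^n-1$. Otherwise $n=1$ and $e_1=0$, and $R/I=A$ has regularity $0$.
\end{proof}

The saturation degree of $I$ is $\sdeg I=a(H^0_\mm(R/I))+1$. At the end of \cite{HNT2} it is conjectured that, for any given $d$, the sequence $\sdeg I^n-dn$ can be any convergent sequence of non-negative integers. This is proved there for weakly decreasing sequences and for sequences with $e_n-e_{n+1}\le d$.

\begin{Theorem}\label{sdeg}
Let $d\ge2$, and let $\{e_n\}$ be a convergent sequence of non-negative integers. There is an ideal $I$ generated by forms of degree $d$ in a standard graded algebra with $\sdeg I^n=dn+e_n$ for all $n\ge1$.
\end{Theorem}

\begin{proof}
Passing to $d$-th powers as before, it suffices to show that the ideal $I=P\oplus N(2)$ of the preceding proof satisfies $\sdeg I^n=n+e_n$ for $n\ge2$. We have $\sdeg I^n\le\reg R/I^n+1=n+e_n$.

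If $e_n>0$, Lemma \ref{core} gives $f\in B_{(e_n,n+1)}$ with $f\notin U$ and $Xf\subseteq U$. If $e_n=0$, take $f=y_i^{n+1}$, where $y_i^2\in U$. In both cases $f\in P^3\subseteq M$, and \eqref{sequence} shows that $f\notin P^{n-1}N$ and $(X+Y)f\subseteq P^{n-1}N$. Viewed in $M(2)\subseteq R$, the element $f$ is therefore a non-zero socle element of $R/I^n$ of degree $n+e_n-1$.
\end{proof}

Over a field the hypothesis $d\ge2$ cannot be dropped. Indeed, $\sdeg I=1$ forces $I=\mm$, and then $\sdeg I^n=n$ for all $n$.

\begin{Remark}
In three cases we know that further restrictions exist, but we do not know the exact set of defect sequences of $\reg I^n$. These are the ideals with $\dim R/I=1$, the ideals generated by quadrics in polynomial rings, and the $\mm$-primary ideals of polynomial rings in a given degree $d\le2e_1$.
\end{Remark}

\end{document}
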